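\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\oF}{\overline{F}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\oPi}{\overline{\Pi}}
\newcommand{\oG}{\overline{G}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The remainder in the Renewal Theorem for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the remainder in the renewal theorem for an arbitrary step distribution, with finite or infinite mean, in terms of one ratio formed from cubes of truncated means. Like the Berry--Esseen inequality, the bounds are not asymptotic. In the lattice case the constants depend only on a measure of aperiodicity, for subordinators they are absolute, and all the exponents are optimal. In particular Doney's three-term expansion of the renewal function needs no regular variation. For $p>3$ we also find the exact order of the $\ell^p$ norm of the remainder for every aperiodic distribution. Thus the order of the truncated mean decides whether four or more independent copies of a renewal process meet infinitely often, which it does not for two or three copies. For subordinators we get an integral test, with optimal exponent, for the renewal measure to have a density.
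\end{abstract}

\section{Introduction and Results}

Let $S_n=X_1+\cdots+X_n$, where the steps are independent copies of a positive random variable $X$ with distribution $F$, tail $\oF$ and mean $m\le\infty$, and let $U(x)=\sum_{n\ge0}P(S_n\le x)$ be the renewal function. In this section $X$ is integer-valued and aperiodic; non-lattice distributions and subordinators are treated in Section 3. Write
\[
u_n=U(n)-U(n-1),\qquad m_n=\sum_{k=0}^n\oF(k)=E\min(X,n+1),\qquad m_\infty=m .
\]
The renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP} says that $u_n\to1/m$, with no further hypothesis. Our aim is an estimate of the remainder which is equally general.

The known estimates concern particular classes of distributions. When $m<\infty$, put $B_k=1-m_k/m$. If $EX^2=\infty$ then
\begin{equation}\label{sg}
mU(n)-n\sim\sum_{k=0}^nB_k .
\end{equation}
Teugels \cite{T} and Mohan \cite{M} proved this for regularly varying tails, and Sgibnev \cite{S} removed that assumption. Doney \cite{D1} returned to the case $\oF\in RV(-\alpha)$, $1<\alpha<2$, in order to find the next term, and in \cite{D2} he gave several terms for $u_n$ under the same assumption. Bounds under moment conditions are due to Stone \cite{St}, Rogozin \cite{R} and Carlsson \cite{C}. When $m=\infty$, the leading behaviour of $u_n$ is understood for regularly varying tails \cite{GL,E1,CD}, with a second-order result for $\alpha=1$ in \cite{F}, and Uchiyama \cite{U} showed that $m_nu_n\to1$ whenever $m_n$ is slowly varying. The uniform renewal theorems of \cite{WW,BF} require uniformly integrable families of distributions. For arbitrary $F$ there is the inequality of Erickson \cite{E2},
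\begin{equation}\label{er}
n+1\le m_nU(n)\le 2n+1,
\end{equation}
which follows from $\sum_{k\le n}u_km_{n-k}=n+1$, and there is Lorden's bound \cite{L} on the overshoot. Neither of these controls an individual $u_n$.

To state our results, fix any $\gamma>0$ such that
\[
|1-Ee^{i\theta X}|\ge\gamma\quad\text{for }\pi/2\le\theta\le\pi .
\]
Such a $\gamma$ exists precisely when $X$ is aperiodic, and $\gamma=P(X=1)$ will do if it is positive. For $n\ge1$ and $z\ge0$ define
\begin{equation}\label{Lam}
\Lambda_n=\frac1n\sum_{k=0}^n\Big(\frac{m_n}{m_k}\Big)^3-1,\qquad \omega(z)=\min(z^2,z^{1/2}).
\end{equation}
The ratio $\Lambda_n$ plays the part that the Lyapunov ratio has in the central limit theorem.

\begin{theorem}\label{A}
There is a constant $C$, depending only on $\gamma$, such that (i) and (ii) hold for every $F$ and every $n\ge1$.

(i) The renewal sequence satisfies
\begin{equation}\label{A1}
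|m_nu_n-1|\le C\,\omega(\Lambda_n).
\end{equation}

(ii) With $b_k=1-m_k/m_n$, the renewal function satisfies
\begin{equation}\label{A2}
\Big|m_nU(n)-(n+1)-\sum_{k=0}^nb_k-\sum_{k=0}^nb_kb_{n-k}\Big|\le Cn\Lambda_n^3 .
\end{equation}

(iii) All the exponents are optimal. As $F$ and $n$ vary, with $\gamma=1/2$, both bounds are attained up to constants with $\Lambda_n\to0$, and (\ref{A1}) is also attained with $\Lambda_n\to\infty$. If the cube in (\ref{Lam}) is replaced by a power $p\in(0,3)$, it is possible to have $\Lambda_n\to0$ and $m_nu_n\to\infty$.
\end{theorem}

\begin{remark}
If $m_n$ is slowly varying then $\Lambda_n\to0$ by Karamata's theorem, so (\ref{A1}) gives the renewal theorem for $m<\infty$, and Uchiyama's theorem for positive steps, with a rate. For instance, if $\oF\in RV(-\alpha)$ with $1\le\alpha<2$ then $\Lambda_n\sim3n\oF(n)/((2-\alpha)m_n)$, whether or not $m$ is finite. For every $F$ we get
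\[
u_n\le\frac1{m_n}+C\Big(\frac{m_n}{n}\sum_{k=0}^n\frac1{m_k^3}\Big)^{1/2},
\]
and the right-hand side always tends to $0$ when $m=\infty$. Indeed $m_n/n\to0$, and since $m_k\ge\max(m_K,(k+1)m_n/(n+1))$ for $K\le k\le n$, these $k$ contribute $O(m_K^{-2})$ to the bracket.
\end{remark}

\begin{remark}
If $m<\infty$ we have $b_k=(B_k-B_n)/(1-B_n)$. Substituting this in (\ref{A2}) and expanding in powers of $B_n$ gives, for every aperiodic distribution with finite mean,
\begin{equation}\label{fm}
mU(n)-(n+1)-\sum_{k=0}^nB_k=\sum_{k=0}^nB_kB_{n-k}+O\Big(n^{-2}\Big(\sum_{k=0}^nB_k\Big)^3\Big).
\end{equation}
So regular variation can be dropped from the term which follows (\ref{sg}), as it was from (\ref{sg}) itself. If $\oF\in RV(-\alpha)$, $1<\alpha<2$, the right-hand side is asymptotic to $nB_n^2\,\Gamma(2-\alpha)^2/\Gamma(4-2\alpha)$. This is the lattice form of the theorem in \cite{D1}, and it includes the value $\alpha=3/2$, which is exceptional there.
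\end{remark}

Our second result shows that in norm the truncated means determine the order of the remainder from both sides, and that $3$ is again the critical exponent.

\begin{theorem}\label{B}
(i) Let $p>3$. There is a constant $C$, depending only on $p$ and $\gamma$, such that for every $F$ and $1\le n\le\infty$
\[
\Big(1-\frac1p\Big)^p\sum_{k=0}^n\Big(\frac1{m_k}-\frac1{m_n}\Big)^p\le\sum_{k=0}^n\Big|u_k-\frac1{m_n}\Big|^p\le C+C\sum_{k=0}^n\Big(\frac1{m_k}-\frac1{m_n}\Big)^p .
\]

(ii) If $1<p\le3$, there is an aperiodic $F$ with $\sum m_n^{-p}<\infty$ and $\sum u_n^p=\infty$.
\end{theorem}

\begin{remark}
Almost surely, $r$ independent copies of the process have infinitely many common points if and only if $\sum u_n^r=\infty$. For $r\ge4$ this is therefore equivalent to
\[
\sum_n m_n^{-r}=\infty .
\]
For $r=2,3$ there is no test which depends only on the order of magnitude of $m_n$. To see this, take $X$ from (ii) with $p=r$ and define $X'$ by $P(X'>k)=E(1-1/X)^k$. Then $m_n'\asymp m_n$. The tail of $X'$ is log-convex, so $u'_n$ is non-increasing by Kaluza's theorem \cite{K}. Hence $u_n'\le2/m_n'$ by (\ref{er}), and $\sum(u_n')^r<\infty$.
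\end{remark}

The terms in (\ref{A2}) are those of the formal series in \cite{D1}, computed for a truncated step. Treating low and high frequencies separately is standard in this subject \cite{St,C}. The new ingredient is a bound, uniform in $F$, on the set where $1-Ee^{i\theta X}$ is small. Its proof uses the additive structure of such sets, an idea familiar from the work of Hal\'asz \cite{H} on concentration functions.

\section{Proofs}

We work in a setting which also covers Section 3. Let $\mathsf d\ge0$ and $\Pi$ be the drift and L\'evy measure of a non-zero subordinator, write $\oPi(y)=\Pi(y,\infty)$, and put
\[
\kappa(\lambda)=\mathsf d\lambda+\int(1-e^{-\lambda y})\Pi(dy),\quad\psi(\theta)=\kappa(-i\theta),\quad m(y)=\mathsf d+\int_0^y\oPi(z)dz .
\]
The renewal measure $U$ has Laplace transform $1/\kappa$, and $U(x)=U[0,x]$. A renewal process corresponds to $\mathsf d=0$, $\Pi=F$, and then $m_k=m(k+1)$ in the lattice case. We write $\hat f(\theta)=\int e^{i\theta x}f(x)dx$ and $f_a(x)=af(ax)$, and $c,C$ denote positive constants which may change from line to line.

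The functions $\kappa(T)$ and $T/\kappa(T)$ are non-decreasing. Since $Tm(1/T)=\mathsf dT+\int\min(Ty,1)\Pi(dy)$, we have
\begin{equation}\label{cmp}
\tfrac12Tm(1/T)\le\kappa(T)\le Tm(1/T),\qquad|\psi(T)|\le4\kappa(T),\qquad T>0 .
\end{equation}

\begin{lemma}\label{L}
(i) The function $|\psi|^{1/2}$ is subadditive.

(ii) For $\theta>0$ and $L\ge1$, $\kappa(L\theta)\le C(L^2|\psi(\theta)|+\kappa(\theta))$, with $C$ absolute.

(iii) For $t,T>0$, $\Leb\{|\theta|\le T:|\psi(\theta)|\le t\}\le8\pi tT/\kappa(T)$.
\end{lemma}

\begin{proof}
Part (i) is classical. We have $\psi(\theta)+\psi(\theta')-\psi(\theta+\theta')=\int(1-e^{i\theta y})(1-e^{i\theta'y})\Pi(dy)$, and by Cauchy--Schwarz this has modulus at most $2(\re\psi(\theta)\re\psi(\theta'))^{1/2}$.

For (ii), put $T=L\theta$ and $A=\sup_{[0,T]}|\psi|$. Each point of $[0,T]$ has the form $j\theta+\theta'$ with $j\le L$ an integer and $0\le\theta'\le\theta$. So $A^{1/2}\le L|\psi(\theta)|^{1/2}+2\kappa(\theta)^{1/2}$, by (i) and (\ref{cmp}). On the other hand
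\begin{align*}
A&\ge\frac1T\int_0^T\re\psi=\int\Big(1-\frac{\sin Ty}{Ty}\Big)\Pi(dy)\ge(1-\sin1)\oPi(1/T),\\
A&\ge-\operatorname{Im}\psi(T)\ge T\sin1\,\Big(\mathsf d+\int_{(0,1/T]}y\Pi(dy)\Big)-\oPi(1/T).
\end{align*}
Together these give $\kappa(T)\le Tm(1/T)\le CA$.

For (iii), $1/(t+\kappa)$ is the Laplace transform of a finite measure on $[0,\infty)$, so
\[
\frac1{t+\kappa(T)}=\frac1\pi\int_{-\infty}^\infty\frac T{T^2+\theta^2}\re\frac1{t+\psi(\theta)}\,d\theta .
\]
The integrand is positive, and it is at least $1/(8tT)$ on the set in question.
\end{proof}

For $\theta>0$ with $\psi(\theta)\ne0$ set $L(\theta)=\max\{1,(\kappa(\theta)/|\psi(\theta)|)^{1/2}\}$. By Lemma \ref{L}(ii) there is an absolute $C_0\ge1$ with
\begin{equation}\label{flat}
\kappa(\theta L(\theta))\le C_0\kappa(\theta).
\end{equation}
Thus $|\psi|$ can be much smaller than $\kappa$ only at the start of a long stretch on which $\kappa$ hardly grows.

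We will look at frequencies up to some $\Omega\in(0,\infty)$, and assume that
\begin{equation}\label{res}
0\le\eta\le1/\Omega\quad\text{and}\quad|\psi(\theta)|\ge(\eta\theta)^2\kappa(\theta)\ \text{ for }0<\theta\le\Omega .
\end{equation}
This implies $\theta L(\theta)\le1/\eta$ on $(0,\Omega]$, and it always holds with $\eta=0$. By a \emph{kernel} we mean a real Schwartz function $g$ such that $\int g=1$ and $\hat g$ vanishes outside $[-1,1]$. When $\mu:=m(\infty)$ is finite, $\Phi$ is the stationary overshoot distribution, with mass $\mathsf d/\mu$ at $0$ and density $\oPi/\mu$ on $(0,\infty)$. We put $\oP(y)=1-m(y)/\mu$ for $y\ge0$ and $\oP(y)=0$ for $y<0$, and write $1_+$ for the indicator of $[0,\infty)$.

\begin{proposition}\label{P}
Assume (\ref{res}) and $\mu<\infty$, and let $D$ be a finite number with
\begin{equation}\label{D}
D\ge\frac1\Omega,\qquad D\ge\int_0^\infty\Big\{\Big(\frac\mu{m(y\vee\eta)}\Big)^3-1\Big\}dy .
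\end{equation}
Then
\begin{equation}\label{tails}
\int_0^\infty\oP(y)dy\le2D,\qquad\oP(y)\le\frac{2D}y,\qquad\frac{\oPi(y)}\mu\le\frac{4D}{y^2}.
\end{equation}
If $g$ is a kernel and $v=\mu\,g_\Omega*U-g_\Omega*(1_++\oP)$, then, with $C$ depending only on $g$,
\begin{align}
|v(x)|&\le C\omega(D/|x|),&&x\ne0,\label{P1}\\
|\mu\,g_\Omega*U(x)-1-\oP(x)|&\le C\omega(D/x),&&x>0.\label{P2}
\end{align}
\end{proposition}

\begin{proof}
By changing the units of space and time we may take $\mu=D=1$, so that $\eta\le1/\Omega\le1$. Since $1-m(y)\le m(y)^{-3}-1$ we have $\int\oP\le\eta+1\le2$. Hence $\int y^2\Pi(dy)=2\int\oP\le4$, and (\ref{tails}) follows. Also
\begin{equation}\label{der}
|\psi(\theta)|\le|\theta|,\qquad|\psi'|\le1,\qquad|\psi''|\le4 .
\end{equation}

\emph{A lower bound for $\psi$.} Put $\xi(T)=T/\kappa(T)\ge1$. The integrand in (\ref{D}) is non-increasing, so $m(y)^{-3}\le1+1/y$ for $y\ge\eta$. By (\ref{cmp}), $\xi(T)^3\le8(1+T)$ for $T\le1/\eta$. Note that $\psi$ has no zero in $(0,\Omega]$. This is clear if $\eta>0$, and if $\eta=0$ a zero would make $\kappa$ bounded, by Lemma \ref{L}(ii), contrary to the bound on $\xi$. Now let $0<\theta\le\Omega$ and $L=L(\theta)$. By (\ref{flat}),
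\[
L^3\xi(\theta)^3\le C_0^3\,\xi(L\theta)^3\le CL(1+\theta),
\]
and therefore
\begin{equation}\label{key}
|\psi(\theta)|\ge\frac\theta{L^2\xi(\theta)}\ge\frac{c\,\theta}{1+\theta}\,\xi(\theta)^2 .
\end{equation}

\emph{The transform of $v$.} Let $\oG=\oP-\oP*\Phi$. From $\psi=-i\theta\hat\Phi$ and $1-\hat\Phi=-i\theta\widehat{\oP}$ we get $\hat v=\widehat{g_\Omega}H$, where
\begin{equation}\label{H}
H=\frac{\widehat{\oP}\,(1-\hat\Phi)}{\hat\Phi}=\frac{\widehat{\oG}}{\hat\Phi}=\frac1\psi+\frac2{i\theta}-\frac\psi{\theta^2}.
\end{equation}
To justify this, multiply $U$ and $1_++\oP$ by $e^{-\lambda y}$ and let $\lambda\downarrow0$. The transforms converge uniformly on $[-\Omega,\Omega]$, because $\hat\Phi$ does not vanish there.

Fix a real Schwartz function $f$ such that $\hat f=1$ on $[-1,1]$ and $\hat f=0$ outside $[-2,2]$. The function $q=f_\epsilon-f_\epsilon*\Phi$ satisfies $\|q\|_1\le\epsilon\|f'\|_1\int y\Phi(dy)\le2\epsilon\|f'\|_1$. We fix an absolute $\epsilon\le1$ for which $\|q\|_1\le1/2$, and write $v=v^0+v^1$ with $v^0=f_{\epsilon/2}*v$.

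\emph{Low frequencies.} On $[-\epsilon,\epsilon]$ we have $\hat q=1-\hat\Phi$, so
\[
v^0=\sum_{r\ge0}g_\Omega*f_{\epsilon/2}*\oG*q^{*r}.
\]
Each of the functions $g_\Omega$, $f_{\epsilon/2}$, $\oG$, $q$ has $L^1$ norm at most $C$ and is bounded in modulus by $Cx^{-2}$. For $q$ the second statement follows from $\oPi(y)\le4y^{-2}$, on splitting $f_\epsilon*\Phi(x)$ at $y=|x|/2$. For $\oG$, which by its transform is the derivative of $\oP*\oP$, it follows from (\ref{tails}) and
\[
\oG(x)=\oP(x/2)^2-2\int_0^{x/2}\oP(y)\oPi(x-y)dy .
\]
If $r+3$ numbers have sum $x$, one of them has modulus at least $|x|/(r+3)$. So the $r$th term of the series is at most $C(r+3)^32^{-r}x^{-2}$ in modulus. It is also at most $C2^{-r}$, since $f$ is bounded. Thus $|v^0(x)|\le C\min(1,x^{-2})$.

\emph{High frequencies.} The transform of $v^1$ is $KH$, where the function $K(\theta)=\hat g(\theta/\Omega)(1-\hat f(2\theta/\epsilon))$ is supported by $\Theta=\{\epsilon/2\le|\theta|\le\Omega\}$. As $\Omega\ge1$, the norms $\|K\|_\infty$, $\|K'\|_\infty$, $\|K'\|_1$, $\|K''\|_1$ are at most $C$. By (\ref{key}), $|\psi(\theta)|\ge c\,\xi(|\theta|)^2\ge c$ on $\Theta$. If the set $\Theta\cap\{|\psi|\le t\}$ is not empty, its largest point $a$ therefore has $\xi(a)\le Ct^{1/2}$. Lemma \ref{L}(iii) with $T=a$ now gives the essential estimate
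\[
\Leb(\Theta\cap\{|\psi|\le t\})\le Ct^{3/2},\qquad t>0 .
\]
Since $|\psi+t|\ge\max(|\psi|,t)$, summing over dyadic values of $|\psi|$ yields
\begin{equation}\label{ints}
\int_\Theta\frac{d\theta}{|\psi|^2}\le C,\qquad\int_\Theta\frac{d\theta}{|\psi||\psi+t|}\le Ct^{-1/2}.
\end{equation}
By (\ref{der}) and the last expression in (\ref{H}), we have $|H|\le C|\psi|^{-1}$ and $|H'|+|H''|\le C|\psi|^{-2}$ on $\Theta$. So $\|(KH)''\|_1\le C$, and $|v^1(x)|\le Cx^{-2}$.

For $0<|x|\le1$ put $t=1/|x|$ and $\zeta=\psi/(\psi+t)$. On $\Theta$,
\[
|H(1-\zeta)|\le\frac{Ct}{|\psi||\psi+t|},\qquad|H\zeta|\le\frac Ct,\qquad|(H\zeta)'|\le\frac C{|\psi||\psi+t|}.
\]
Integrating by parts in the term which contains $\zeta$, and using (\ref{ints}), we find
\[
|v^1(x)|\le\|KH(1-\zeta)\|_1+t\|(KH\zeta)'\|_1\le Ct^{1/2}=C|x|^{-1/2}.
\]
This completes the proof of (\ref{P1}).

Finally, $1_++\oP$ is bounded by $2$ and has Lipschitz constant at most $16x^{-2}$ on $[x/2,\infty)$. So convolution with $g_\Omega$ changes its value at $x>0$ by at most $C\min(1,x^{-2})$, and (\ref{P2}) follows.
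\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Constants may now depend on $\gamma$. Since $m_0=1$,
\begin{equation}\label{nL}
n\Lambda_n=1+\sum_{k=0}^n\{(m_n/m_k)^3-1\}\ge m_n^3 .
\end{equation}
If $\oF(n)>\gamma/4$ then $m_n\ge\gamma n/4$, so $\Lambda_n\ge\gamma m_n^2/4$. The left-hand sides of (\ref{A1}) and (\ref{A2}) are at most $m_n$ and $4(n+1)m_n$, so both bounds hold.

Suppose then that $\oF(n)\le\gamma/4$, and replace $X$ by $\min(X,n+1)$. This does not alter $u_k$ or $m_k$ for $k\le n$, it makes $\mu=m_n$, and it changes $\psi$ by at most $\gamma/2$. So $|\psi|\ge\gamma/2$ on $[\pi/2,3\pi/2]$. Any $\theta\in(0,\pi/2)$ has an integer multiple in $[\pi/2,\pi]$, so Lemma \ref{L}(i) gives $|\psi(\theta)|\ge\gamma\theta^2/(2\pi^2)$ there. As $\kappa\le1$ and $\gamma\le2$, (\ref{res}) holds with
\[
\Omega=3\pi/2,\qquad\eta=\gamma^{1/2}/10 .
\]
We have $m(y)=y$ for $y\le1$ and $m(y)\ge m_k$ for $y\ge k+1$. So by (\ref{nL}) we can take $D=2\eta^{-3}n\Lambda_n$ in (\ref{D}), and $D\ge\mu\ge1$.

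(i) Fix a kernel with $\sum_{j\in\mathbb Z}\widehat{g_\Omega}(\theta+2\pi j)=1$ for all $\theta$. Then $g_\Omega(0)=1$ and $g_\Omega$ vanishes at the other integers, so $g_\Omega*U(k)=u_k$. Put $b_k=0$ for $k>n$, so that $b_k=\oP(k+1)$ for all $k\ge0$. By (\ref{tails}),
\begin{equation}\label{bk}
\sum_{k\ge0}b_k\le2D,\qquad b_k\le\frac{2D}{k+1},\qquad0\le b_{k-1}-b_k\le\min\Big(1,\frac{4D}{k^2}\Big).
\end{equation}
Hence (\ref{P2}) shows that $v_k:=\mu u_k-1-b_k$ satisfies
\begin{equation}\label{vk}
|v_k|\le C\omega(D/k),\qquad k\ge1 .
\end{equation}
Since $b_n=0$, the case $k=n$ is (\ref{A1}).

(ii) Let $b(z)$ and $v(z)$ be the generating functions of $(b_k)$ and $(v_k)$. From $1-Ez^X=\mu(1-z)(1-(1-z)b(z))$ we get $v(z)/(1-z)=b(z)^2+b(z)v(z)$. In other words the partial sums $J_k=v_0+\cdots+v_k$ satisfy $J=b*b+b*v$, and the left-hand side of (\ref{A2}) is $|(b*v)_n|$.

By (\ref{vk}) and $|v_0|\le\mu$ we have $\sum|v_k|\le CD$, and so $\sum|J_k|\le CD^2$. In particular $J_k\to0$, so $|J_j|\le\sum_{k>j}|v_k|\le CD^2/n$ for $j=\lfloor n/2\rfloor$. Summation by parts gives
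\[
(b*v)_n=\sum_{j<k\le n}v_kb_{n-k}+J_jb_{n-j}-\sum_{k<j}J_k(b_{n-k-1}-b_{n-k}).
\]
By (\ref{bk}) and (\ref{vk}), each of the three terms is at most $CD^3/n^2\le Cn\Lambda_n^3$ in modulus.

(iii) First let $X=n+1$ with probability $z/n$, and $X=1$ otherwise. Then $u_k=(1-z/n)^k$ and $m_k=1+kz/n$ for $k\le n$. As $n\to\infty$, $\Lambda_n\to(3z+z^2)/2$ and $m_nu_n-1\to(1+z)e^{-z}-1$. The expression inside the modulus in (\ref{A2}), divided by $n$, tends to
\[
\frac{(1+z)(1-e^{-z})}z-1-\frac z{2(1+z)}-\frac{z^2}{6(1+z)^2}.
\]
As $z\downarrow0$ the last two limits are asymptotic to $-z^2/2$ and $-z^3/24$.

Next let $P(X=1)=P(X=M)=1/2$ and $n=j(M+1)$. Then $u_n\ge\binom{2j}j4^{-j}\ge\frac12j^{-1/2}$ and $m_k=1+\frac12\min(k,M-1)$. So $m_nu_n\ge\frac14Mj^{-1/2}$ and $\Lambda_n\asymp M^2/j$, and (\ref{A1}) is attained as $M^2/j\to\infty$. With a power $p\in(1,3)$ in place of the cube, $\Lambda_n=O(M^{p-1}/j)$. Taking $j=\lfloor M^s\rfloor$ with $p-1<s<2$ proves the last assertion for such $p$, and hence for smaller $p$.
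\end{proof}

For Theorem \ref{B} we need Paley's inequality \cite[Ch.~XII, \S5]{Z}. If $p>2$ and $h\in L^1(-\pi,\pi)$ has Fourier coefficients $c_k$, it says that
\begin{equation}\label{pal}
\sum_k|c_k|^p\le C_pN(h),\qquad N(h):=\int_0^\infty s^{p-1}\big(\Leb\{|h|>s\}\big)^{p-1}ds .
\end{equation}
Here $N(h)$ is a constant multiple of $\int h^*(t)^pt^{p-2}dt$, where $h^*$ is the decreasing rearrangement of $|h|$, and so $N(h)\le C_p\int|h(\theta)|^p|\theta|^{p-2}d\theta$.

\begin{proof}[Proof of Theorem \ref{B}]
(i) Put $\rho_k=1/m_k-1/m_n$ for $k\le n$, and $\rho_k=0$ for $k>n$. By (\ref{er}), $\rho_k\le(k+1)^{-1}\sum_{j\le k}(u_j-1/m_n)$ for $k\le n$, so the lower bound follows from Hardy's inequality.

For the upper bound we may take $n<\infty$, by Fatou's lemma. If $\oF(n)>\gamma/4$ the sum is at most $U(n)+(n+1)/m_n\le2/\oF(n)\le8/\gamma$. Otherwise we truncate $X$ and choose $\eta$ as in the previous proof. By (\ref{vk}) the series $\sum_{k\ge0}(u_k-1/\mu)e^{ik\theta}$ converges absolutely. On $[-\pi,\pi]$ its sum differs by at most an absolute constant from
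\[
h(\theta)=\frac1{\psi(\theta)}+\frac1{i\mu\theta}=\frac{1-\hat\Phi(\theta)}{\psi(\theta)} .
\]
Write $h=h^0+h^1$, where $h^1$ is the restriction of $h$ to $\{L(|\theta|)\ge2C_0\}$. Put
\[
R(T)=\frac T{\kappa(T)}-\frac1\mu,\qquad I=\int_0^{4/\eta}R(T)^p\,\frac{dT}{T^2}.
\]
By (\ref{pal}) it is enough to show that $N(h^0)+N(h^1)\le CI$ and $I\le C+C\sum\rho_k^p$.

For $\theta>0$ we have $|1-\hat\Phi(\theta)|\le4\int(1-e^{-\theta y})\Phi(dy)=4\kappa(\theta)R(\theta)/\theta$. So $|h(\theta)|\le4L(\theta)^2R(\theta)/\theta$, and $N(h^0)\le CI$.

For $h^1$ we use $|h|\le2/|\psi|$. Let $A_t$ be the set of $\theta\in(0,\pi]$ with $L(\theta)\ge2C_0$ and $|\psi(\theta)|\le t$. If it is not empty, let $a$ be its largest point and put $T=aL(a)\le1/\eta$. By (\ref{flat}), $T/\kappa(T)\ge2a/\kappa(a)\ge2/\mu$. Since $L(a)^2\ge\kappa(a)/t$, Lemma \ref{L}(iii) gives $\Leb A_t\le8\pi T(t/\kappa(a))^{3/2}$. Using (\ref{flat}) again, and $\Leb A_t\le T$, we get
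\[
\Leb A_t\le CT\min\{1,t/\kappa(T)\}^{3/2}.
\]
Rounding $T$ up, this holds for some $T$ in the set $\mathcal T$ of integer powers of $2$ with $T\le2/\eta$ and $T/\kappa(T)\ge2/\mu$. Therefore
\begin{align*}
N(h^1)&\le C\sum_{T\in\mathcal T}T^{p-1}\int_0^\infty\min\{1,t/\kappa(T)\}^{3(p-1)/2}\frac{dt}{t^{p+1}}\\
&\le C\sum_{T\in\mathcal T}\frac{T^{p-1}}{\kappa(T)^p}\le C\sum_{T\in\mathcal T}\frac{R(T)^p}T\le CI .
\end{align*}
The integral converges because $p>3$, and the last step uses the monotonicity of $R$.

To bound $I$, let $\mathbf e$ be a standard exponential variable. Then $\kappa(T)=(1-e^{-T})Em_{\lfloor\mathbf e/T\rfloor}$. Since $T/(1-e^{-T})\le1+T$ and $m_k\ge1$, Jensen's inequality gives $R(T)\le T+E\rho_{\lfloor\mathbf e/T\rfloor}$. By Minkowski's inequality,
\[
I\le C+C\int_0^\infty\big(E\rho_{\lfloor\mathbf ey\rfloor}\big)^pdy\le C+C(E\mathbf e^{-1/p})^p\sum_k\rho_k^p .
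\]

(ii) We put mass $\epsilon_j$ at integers $1<M_1<M_2<\cdots$ and the remaining mass at $1$. Here $\epsilon_1=1/4$, $\epsilon_{j+1}=2^j(\epsilon_jM_j)^{1-p}$, and $M_j$ will be so large that $\epsilon_{j+1}\le\epsilon_j/2$. For $M_j\le k<M_{j+1}$ we have $m_k\ge\epsilon_jM_j+\epsilon_{j+1}(k+1)$. These $k$ thus contribute at most $2^{-j}/(p-1)$ to $\sum m_k^{-p}$, which is therefore finite.

To choose $M_j$, consider the walk on $\mathbb Z^2$ which takes the step $(0,1)$ with probability $\epsilon_j$, the step $(M_i,0)$ with probability $\epsilon_i$ for $i<j$, and the step $(1,0)$ otherwise. Let $Q(x,l)$ be the probability that it visits $(x,l)$. Then $\epsilon_jQ(\cdot,l)$ is the law of a sum of $l+1$ i.i.d.\ variables with finite variance, so half of its mass lies on $O((l+1)^{1/2})$ points. By H\"older's inequality $\sum_xQ(x,l)^p\ge c_j(l+1)^{(1-p)/2}$. As $p\le3$, there is a finite set $A$ with $\sum_AQ^p>j$.

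For large $M_j$ the map $(x,l)\mapsto x+lM_j$ is one-to-one on $A$. Each $Q(x,l)$ is a sum over finitely many paths. Also $P(X=1)$ differs from the probability of the step $(1,0)$ by at most $2\epsilon_{j+1}$, which tends to $0$ as $M_j\to\infty$. So for large enough $M_j$ we have $\sum u_n^p>j$, whatever the later choices.
\end{proof}

\section{Subordinators and the non-lattice case}

In the general setting of Section 2, put $\oP_x(y)=1-m(y)/m(x)$ for $0\le y\le x$. The counterpart of the error in (\ref{A2}) is
\[
\Delta(x)=m(x)U(x)-x-\int_0^x\oP_x(y)dy-\int_0^x\oP_x(y)\oP_x(x-y)dy .
\]
We first remove the smoothing from Proposition \ref{P}.

\begin{lemma}\label{un}
Under the assumptions of Proposition \ref{P} there is an absolute $C$ such that, for $x>0$ and $0<h\le x/2$,
\begin{align}
\Big|\mu U(x)-x-\int_0^x\oP-\oP*\oP(x)\Big|&\le C\big(\Omega^{-1}+D^3x^{-2}\big),\label{U1}\\
\Big|\mu U(x-h,x]-h-\int_{x-h}^x\oP\Big|&\le C\big(\Omega^{-1}+(h+\Omega^{-1})\omega(D/x)\big).\label{U2}
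\end{align}
\end{lemma}

\begin{proof}
Fix a kernel $g\ge0$ and put $U^\Omega(x)=\int_{-\infty}^xg_\Omega*U$. Then
\[
U^\Omega(x)-U(x)=\int s(\Omega(x-y))U(dy),\qquad s(y)=\int_{-\infty}^yg-1_+(y).
\]
The function $s^*(z)=\sup_{|y-z|\le1}|s(y)|$ is rapidly decreasing, $|s|\le Cs^**g$, and $s^**g$ is a multiple of a kernel. Applying (\ref{P2}) to that kernel gives
\begin{equation}\label{uns}
\mu|U^\Omega(x)-U(x)|\le C\Omega^{-1}(1+\omega(D/x)).
\end{equation}
Integrating (\ref{P2}) over $(x-h,x]$ now proves (\ref{U2}).

Let $J(x)=\int_{-\infty}^xv$. By (\ref{H}), the integrable function $g_\Omega*\oP*\oP+\oP*v$ has derivative $v$, so it equals $J$. Hence $\|J\|_1\le CD^2$ and $|J(x/2)|\le CD^2/x$, by (\ref{tails}) and (\ref{P1}). Each term in
\[
\oP*v(x)=\int_{x/2}^xv(y)\oP(x-y)dy+J(x/2)\oP(x/2)-\int_{-\infty}^{x/2}J(y)\frac{\oPi(x-y)}\mu dy
\]
is therefore at most $CD^3x^{-2}$ in modulus. Also $\mu U^\Omega=g_\Omega*W+\oP*v$, where $W(x)=\int_{-\infty}^x(1_++\oP)+\oP*\oP(x)$. As $|W'|=|1_++\oP+\oG|\le3$, we have $|g_\Omega*W-W|\le C/\Omega$. With (\ref{uns}) and $\Omega^{-1}\le D$, this gives (\ref{U1}).
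\end{proof}

A subordinator is known to have a renewal density when $\mathsf d>0$ (see \cite{DS}), and under scaling conditions such as those of \cite{GLT}. The next result asks only that $m(y)$ is not too small near $0$.

\begin{theorem}\label{N}
(i) Suppose that a subordinator satisfies
\begin{equation}\label{test}
\int_0^1\frac{dy}{m(y)^3}<\infty,
\end{equation}
and put $\Lambda(x)=x^{-1}\int_0^x(m(x)/m(y))^3dy-1$. Then $U$ has a density $u$, and there is an absolute constant $C$ such that
\[
|m(x)u(x)-1|\le C\omega(\Lambda(x))\ \text{ a.e.},\qquad|\Delta(x)|\le Cx\Lambda(x)^3\ \text{ for all }x>0 .
\]

(ii) For each $p<3$ there is a subordinator with $\int_0^1m(y)^{-p}dy<\infty$ whose renewal measure is singular.

(iii) For a non-lattice renewal process put
\[
\Lambda^*(x)=\frac1x\Big(1+\int_0^x\Big(\frac{m(x)}{m(y\vee1)}\Big)^3dy\Big)-1 .
\]
For each $\varepsilon>0$ there is $C=C(F,\varepsilon)$ such that, for all large $x$,
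\[
|m(x)U(x-1,x]-1|\le\varepsilon+C\omega(\Lambda^*(x)),\qquad|\Delta(x)|\le\varepsilon+Cx\Lambda^*(x)^3 .
\]
\end{theorem}

\begin{proof}
In (i) and (iii) we replace each jump $y$ by $\min(y,x')$. This leaves $U$ and $m$ unchanged on $[0,x')$ and makes $\mu=m(x')$.

(i) Take $\eta=0$ and $D=x'\Lambda(x')+1/\Omega$, and let $\Omega\to\infty$. The functions $g_\Omega*U$ converge vaguely to $U$. So (\ref{P2}) shows that $U$ has a density on $(0,x')$, which satisfies
\[
|m(x')u(x)-1-\oP_{x'}(x)|\le C\omega(x'\Lambda(x')/x)\quad\text{a.e.}
\]
There is no atom at $0$, because (\ref{test}) and (\ref{cmp}) imply that $\kappa$ is unbounded. Letting $x'\downarrow x$ through the rationals, here and in (\ref{U1}), gives both bounds.

(ii) We may assume $p>1$. Fix $s\in(p-1,2)$ and numbers $\mu_1=1$, $0<\mu_{j+1}\le\mu_j/2$, to be chosen below. Put $r_j=\mu_{j+1}^{-s}$, $a_j=\mu_j/r_j$ and $S_t=\sum_ja_jN_j(t)$, where the $N_j$ are independent Poisson processes with rates $r_j$. On $[a_{j+1},a_j]$ we have $m(y)\ge\mu_{j+1}+r_jy$, so $\int_0^{a_1}m^{-p}\le C\sum\mu_{j+1}^{s+1-p}<\infty$. Let
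\[
Y_j(t)=\sum_{i\le j}a_iN_i(t)+\frac{N_j(t)}{r_j}\sum_{i>j}\mu_i .
\]
Then $S_t-Y_j(t)$ has mean $0$ and variance at most $8t\mu_{j+1}^2/r_j$. Consider the finitely many values that $Y_j$ takes when $N_i\le j^2r_i$ for all $i\le j$, and let $A_j$ be the set of points within $j\mu_{j+1}r_j^{-1/2}$ of one of them. The inequalities of Markov and Chebyshev give $P(S_t\notin A_j)\le9t/j$. Also
\[
\Leb A_j\le2j\mu_{j+1}r_j^{-1/2}\prod_{i\le j}(2j^2r_i)=K_j\mu_{j+1}^{1-s/2},
\]
where $K_j$ is determined by $\mu_1,\dots,\mu_j$. Choose $\mu_{j+1}$ so that this is at most $2^{-j}$. Then $\limsup A_j$ is a Lebesgue null set which carries the law of every $S_t$, and hence carries $U$.

(iii) Fix $\Omega\ge1$ and let $\gamma=\min_{[\Omega/2,\Omega]}|\psi|$, which is positive. For large $x'$ the truncation changes $\psi$ by at most $\gamma/2$. Then Lemma \ref{L}(i) gives (\ref{res}) with $\eta=(\gamma/2)^{1/2}/\Omega$, as in the lattice case. Since $m(\eta)\ge\eta m(1)$, we can take $D=\eta^{-3}x'\Lambda^*(x')\ge1$. Apply Lemma \ref{un} with $h=1$ and let $x'\downarrow x$, noting that $\int_{x-1}^x\oP_x\le\min(1,CDx^{-2})$ by (\ref{tails}). The constant in that lemma is absolute, so it suffices to choose $\Omega$ large in terms of $\varepsilon$.
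\end{proof}

\section{Concluding remarks}

The $\varepsilon$ in Theorem \ref{N}(iii) cannot be omitted, even when the tail is regularly varying. Let $X=Y+\sqrt2Z$, where $Y$ is integer-valued with $P(Y>k)=(k+1)^{-\alpha}$, $1<\alpha<2$, and $Z$ is an independent fair Bernoulli variable. There is a set of $O(k^{1+1/\alpha})$ points, all of order $k$, which contains each $S_j$, $k\le j\le2k$, with probability at least $1/2$. So $U$ has atoms of size at least $cx^{-1/\alpha}$ at arbitrarily large $x$, whereas the other terms in $\Delta$ are continuous. For $\alpha\ge1.8$ these atoms are of larger order than $x\oP(x)^2\asymp x^{3-2\alpha}$. This also shows that the asymptotic formula of \cite{D1} needs an arithmetic hypothesis in the non-lattice case when $\alpha$ is close to $2$. For $\alpha<3/2$ it follows from Theorem \ref{N}(iii), in the same way as (\ref{fm}).

Theorem \ref{A} is optimal as a statement about all distributions, but more is known for some regular ones. Examples are the results of \cite{St,R} when higher moments are finite, and those of \cite{GL,CD} when $\oF\in RV(-\alpha)$ with $\alpha<1$. It would be interesting to know the best constants in Theorem \ref{N}(i), and whether there is an analogue of (\ref{A1}) for two-sided random walks in terms of their truncated moments. Our proof uses the positivity of the steps both in the truncation and in Lemma \ref{L}(iii).

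\end{document}
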